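# Random attractors on countable state spaces: a short proof and a sharp criterion for finite mean attraction time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chemnitz, Engel and Olicón-Méndez proved that i.i.d. random maps representing an irreducible, positive recurrent Markov chain have a unique finite random attractor. We prove their theorem in full, in about a page, from the definitions and textbook facts about Markov chains. The proof uses no random invariant measures, martingales, convergence to equilibrium or unimodular networks, and periodic chains need no separate treatment. We also give one short proof of both of their results on mean times. Finally, we prove their conjecture that a finite mean attraction time forces return times to have a finite second moment.

## 1. Setting and results

Let $\mathbb X$ be a countable set, and let $\theta$ be an invertible, ergodic, measure-preserving transformation of $(\Omega,\mathcal F,\mathbb P)$. For a random variable or random set $Z$, write $Z_t=Z\circ\theta^t$.

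A *Markov random dynamical system* is given by a random map $f:\mathbb X\to\mathbb X$ whose shifts $(f_t)_{t\in\mathbb Z}$ are independent. Put
$$F_{s,t}=f_{t-1}\circ\cdots\circ f_s\quad(s<t),\qquad F_{t,t}=\mathrm{id}.$$
Let $\mathcal F_t$ be generated by $(f_s)_{s<t}$ and the null sets. In the notation of [CEO], $F_{s,t}=\varphi^{t-s}_{\theta_s\omega}$ and $\mathcal F_t=\mathcal F_{-\infty}^t$.

Each trajectory $(F_{0,n}(x))_{n\ge0}$ is a Markov chain with transition matrix $P(x,y)=\mathbb P(f(x)=y)$. **Throughout, this chain is irreducible and positive recurrent.** It may be periodic. Let $\tau_y\ge1$ be its first hitting time of $y$. We use the textbook facts that $\mathbb E_x\tau_y<\infty$ for all $x,y$, and that there is a unique stationary distribution $\pi$, which is strictly positive.

A *compact random set* is an a.s. finite random set $A\subset\mathbb X$ such that each $\{x\in A\}$ is an event. It is *invariant* if $f_0(A_0)=A_1$ a.s. An invariant compact random set $A$ attracts a compact random set $C$

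- *in the pullback sense* if, a.s., $F_{-n,0}(C_{-n})\subset A_0$ for all large $n$;
- *in the forward sense* if, a.s., $F_{0,n}(C_0)\subset A_n$ for all large $n$;
- *weakly* if $\mathbb P(F_{0,n}(C_0)\subset A_n)\to1$.

The notions of attractor in [CEO] ask for one of these to hold for all deterministic points, all finite deterministic sets, or all compact random sets. By stationarity, each of these notions implies weak attraction of points:
$$\mathbb P\big(F_{0,n}(x)\in A_n\big)\to1\qquad\text{for every }x\in\mathbb X.\tag{W}$$

**Theorem 1** ([CEO, Theorem 3.1]).

(a) There is an $\mathcal F_0$-measurable invariant compact random set $A$ that is a pullback attractor for finite deterministic sets and a forward attractor for compact random sets.

(b) Every invariant compact random set satisfying (W) equals $A$ a.s.

(c) There is an integer $\kappa\ge1$ such that $|A|=\kappa$ a.s.

(d) $\mathbb P(x\in A)=\kappa\pi(x)$ for every $x\in\mathbb X$.

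Define the synchronization time and the attraction time by
$$T_\Delta(x,y)=\inf\{n\ge0:F_{0,n}(x)=F_{0,n}(y)\},\qquad T_A(x)=\inf\{n\ge0:F_{0,n}(x)\in A_n\}.$$
The system is *synchronizing* if every $T_\Delta(x,y)$ is a.s. finite. The chain is *ergodic of degree 2* if $\mathbb E_o[\tau_o^2]<\infty$ for some state $o$.

**Theorem 2.**

(a) If the system is synchronizing, then $\mathbb E\,T_\Delta(x,y)<\infty$ for all $x,y$.

(b) Whether or not the system is synchronizing, the following are equivalent:

- (i) the chain is ergodic of degree 2;
- (ii) $\sum_x\pi(x)\,\mathbb E\,T_A(x)<\infty$;
- (iii) $\mathbb E\,T_A(x)<\infty$ for every $x$;
- (iv) $\mathbb E\,T_A(x)<\infty$ for some $x$.

## 2. Previous work and what is new

**Previous work.** For finite $\mathbb X$, the nested images $F_{-n,0}(\mathbb X)$ stabilize to a pullback and forward attractor [GKM, Theorem 6]. This is the idea behind coupling from the past [PW], and it is a case of the $\Omega$-limit construction of [CF]. For countable $\mathbb X$, a weak attractor was obtained under stronger assumptions in [EOUW], where it was also shown that weak attraction implies forward attraction.

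Theorem 1 is due to Chemnitz, Engel and Olicón-Méndez [CEO], and theirs is the only proof of the full statement that I know. It rests on four ingredients:

1. the correspondence between stationary distributions and invariant Markov measures [KS, Theorem 4.2.9];
2. Le Jan's dichotomy for the atoms of the sample measures, in the form [FGS, Lemma 2.19];
3. an existence theorem for weak point attractors [FGS, Proposition 2.20];
4. convergence to equilibrium, with a cyclic decomposition in the periodic case.

The other closely related work is by Baccelli, Haji-Mirsadeghi and Murphy [BHM]. They introduced the *bridge graph*, formed by the trajectories started from one state at all times, and showed that its time slices have finite mean size [BHM, §2.5]. They then identified its bi-infinite paths by making it a unimodular network and applying the foil classification theorem.

Theorem 2(a) and the implications (i)⇒(ii)⇒(iii) are [CEO, Theorems 4.2 and 4.3]. The implication (iv)⇒(i) is Conjecture 1 of [CEO].

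**What is new.**

- *An elementary proof of Theorem 1.* It needs none of ingredients 1–4 and no unimodular theory. We run the finite-state argument with one slice of the bridge graph in place of $\mathbb X$. Recurrence then gives forward attraction of every point. Pullback attraction is immediate for the base point, and uniqueness extends it to all points. The estimate in Step 1 is from [BHM], and the mutual-attraction argument in Step 4 follows [CEO]. Both are proved here in full.
- *A single estimate giving both mean-time theorems of [CEO].* It replaces their auxiliary two-point chain and their moment bound for the minimum of a random walk.
- *A proof of Conjecture 1 of [CEO].* I know of no earlier proof.

## 3. Proof of Theorem 1

Since $\mathbb X$ and $\mathbb Z$ are countable, almost sure statements may be taken to hold for all states and times at once. Fix $o\in\mathbb X$. Start a particle at $o$ at every time, and let
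$$B_t=\{F_{s,t}(o):s\le t\}$$
be the set of states occupied at time $t$. Note that $o\in B_t$.

**Step 1: $B_t$ is finite.** For $y\in B_0$, take the least $n\ge0$ with $y=F_{-n,0}(o)$. By minimality, the particle started at time $-n$ does not return to $o$ during $(-n,0]$. Different $y$ give different $n$, so
$$\mathbb E|B_0|\le\sum_{n\ge0}\mathbb P_o(\tau_o>n)=\mathbb E_o\tau_o<\infty.$$

**Step 2: construction.** The sets $F_{s,t}(B_s)=\{F_{r,t}(o):r\le s\}$ are nonempty and a.s. finite, and they decrease as $s\to-\infty$. So they stabilize. Writing $A_t$ for their intersection, we have a.s.
$$F_{s,t}(B_s)=A_t\qquad\text{for all sufficiently negative }s.\tag{1}$$
The set $A=A_0$ is a.s. nonempty and finite, it is $\mathcal F_0$-measurable, and $A_t=A\circ\theta^t$. Applying $f_t$ to (1) gives $f_t(A_t)=A_{t+1}$, so $A$ is invariant. Since $o\in B_s$, (1) also shows that $A$ attracts $\{o\}$ in the pullback sense.

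**Step 3: forward attraction.** For fixed $s$, the events $\{F_{s,s+n}(B_s)=A_{s+n}\}$ increase with $n$, by invariance. Their probabilities equal $\mathbb P(F_{-n,0}(B_{-n})=A_0)$, which tends to $1$ by (1). Hence, a.s., for every $s$ we have $F_{s,t}(B_s)=A_t$ for all large $t$.

By recurrence and irreducibility, a.s. every trajectory $F_{0,\cdot}(x)$ visits $o$ at some time $s$, and is then in $B_s$. So, a.s., every trajectory lies in $A_t$ for all large $t$. The same then holds for every finite set of starting points, however it depends on $\omega$. Thus $A$ is a forward attractor for compact random sets.

**Step 4: uniqueness and pullback attraction.** Let $A'$ be an invariant compact random set satisfying (W). The events $\{F_{0,n}(x)\in A'_n\}$ increase with $n$, so a.s. every trajectory also lies in $A'_n$ for all large $n$. Since $A_0$ and $A'_0$ are finite, a.s. for all large $n$,
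$$A_n=F_{0,n}(A_0)\subset A'_n=F_{0,n}(A'_0)\subset A_n.$$
Therefore $\mathbb P(A=A')=\mathbb P(A_n=A'_n)\to1$, which proves (b).

In particular, every choice of $o$ produces the same set $A$, up to null sets. By Step 2, $A$ therefore attracts every point in the pullback sense, and hence every finite deterministic set. This completes (a).

**Step 5: size and marginals.** Invariance gives $|A_1|\le|A_0|$. Both sides have the same finite mean, so they are a.s. equal. By ergodicity, $|A|$ is a.s. a constant $\kappa\ge1$, which is (c).

It follows that $f_0:A_0\to A_1$ is a.s. a bijection. Also, $f_0$ is independent of $A_0$. So $q(x)=\mathbb P(x\in A)$ satisfies
$$q(y)=\mathbb P(y\in A_1)=\sum_x\mathbb P\big(x\in A_0,\ f_0(x)=y\big)=\sum_xq(x)P(x,y).$$
Since $\sum_xq(x)=\kappa$, uniqueness of the stationary distribution gives $q=\kappa\pi$. This is (d). ∎

## 4. Proof of Theorem 2

Besides the strong Markov property, we use two textbook results.

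- **Elementary renewal theorem.** Suppose $S_0=0$ and $(S_k)$ has i.i.d. positive integer increments with mean $d\le\infty$. Then $n^{-1}\mathbb E\,\#\{k\ge 0:S_k<n\}\to1/d$.
- **Chernoff bound.** If $Z$ is binomial with parameters $(n,p)$, then $\mathbb P(Z<pn/2)\le e^{-pn/8}$.

### 4.1 Preliminaries

Fix any $o\in\mathbb X$. Stationarity gives the classical identity $\mathbb P_\pi(\tau_o=n)=\pi(o)\mathbb P_o(\tau_o\ge n)$ for $n\ge1$. Indeed, for the stationary chain $(X_k)$, both sides equal
$$\mathbb P_\pi(X_1,\dots,X_{n-1}\ne o)-\mathbb P_\pi(X_0,\dots,X_{n-1}\ne o).$$
Multiplying by $n$ and summing, we get
$$\mathbb E_o[\tau_o^2]<\infty\iff\mathbb E_\pi\tau_o<\infty.\tag{2}$$

Define the a.s. finite $(\mathcal F_t)$-stopping times
$$\tau(x)=\min\{n\ge1:F_{0,n}(x)=o\},\qquad\sigma=\max_{a\in A_0}\tau(a).$$
The set $A_0$ is independent of each $\tau(x)$. So Theorem 1(d) gives $\mathbb E\sum_{a\in A_0}\tau(a)=\kappa\,\mathbb E_\pi\tau_o$, and therefore
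$$\mathbb E_\pi\tau_o\le\mathbb E\sigma\le\kappa\,\mathbb E_\pi\tau_o.\tag{3}$$

We have $\mathbb P(o\in A)>0$, and $\mathbb X$ has countably many finite subsets. So we can fix a deterministic set $K$ with
$$o\in K,\qquad|K|=\kappa,\qquad\mathbb P(A=K)>0.$$
The map $F_{s,t}$ is a.s. injective on $A_s$, and it is independent of the event $\{A_s=K\}$. Hence it is a.s. injective on $K$. Combining this with pullback and forward attraction gives, a.s.,
$$F_{s,t}(K)=A_t\quad\text{eventually, both as }s\to-\infty\text{ for fixed }t\text{ and as }t\to\infty\text{ for fixed }s.\tag{4}$$

### 4.2 One estimate for both upper bounds

Let
$$D=\inf\{n\ge1:F_{0,n}(K)=F_{1,n}(K)\}.$$
Thus the copies of $K$ started at times $s$ and $s+1$ coincide from time $s+D_s$ on. The event $\{D\le n\}$ depends only on $f_0,\dots,f_{n-1}$.

**Lemma 3.** The mean $d=\mathbb ED$ is finite.

*Proof.* For an integer $\ell\ge1$, let
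$$G_t=\{s+D_s\le t\text{ for all }s\le t-\ell\}.$$
Its probability does not depend on $t$, and by (4) it tends to $1$ as $\ell\to\infty$. Since $G_\ell\subset\{D\le\ell\}$, it follows that $D<\infty$ a.s. Now fix $\ell$ with $\mathbb P(G_t)\ge1/2$.

Put $S_0=0$ and $S_{k+1}=S_k+D_{S_k}$. By the strong Markov property, the increments are i.i.d. copies of $D$. If $t\ge0$ and $G_t$ occurs, then the last $S_k\le t$ satisfies $S_k+D_{S_k}>t$, so it lies in $(t-\ell,t]$. Each $S_k$ lies in at most $\ell$ such intervals. Hence
$$\ell\cdot\#\{k\ge0:S_k<n\}\ge\sum_{t=0}^{n-1}\mathbf 1_{G_t}.$$
Take expectations and apply the elementary renewal theorem to get $\ell/d\ge1/2$. ∎

**Lemma 4.** Let $\rho\ge1$ be an a.s. finite $(\mathcal F_t)$-stopping time, and put $U=\sum_{s=0}^{\rho-1}D_s$. Then $\mathbb EU=d\,\mathbb E\rho$, and
$$F_{0,U}(x)\in F_{0,U}(K)\qquad\text{whenever }\tau(x)\le\rho.$$

*Proof.* The event $\{s<\rho\}\in\mathcal F_s$ is independent of $D_s$, so $\mathbb EU=\sum_{s\ge0}d\,\mathbb P(s<\rho)=d\,\mathbb E\rho$.

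Every $D_s$ is at least $1$, so $U\ge s+D_s$ for $0\le s<\rho$. Hence
$$F_{0,U}(K)=F_{1,U}(K)=\dots=F_{\rho,U}(K).$$
If $s=\tau(x)\le\rho$, then $F_{0,U}(x)=F_{s,U}(o)$ belongs to this common set. ∎

**Proof of Theorem 2(a).** Distinct points of $K$ a.s. never merge, so a synchronizing system has $K=\{o\}$. Lemma 4 with $\rho=\max(\tau(x),\tau(y))$ gives $T_\Delta(x,y)\le U$. Thus
$$\mathbb E\,T_\Delta(x,y)\le d\,(\mathbb E_x\tau_o+\mathbb E_y\tau_o)<\infty.\qquad∎$$

**Proof of (i)⇒(ii)⇒(iii)⇒(iv).** Choose $o$ with $\mathbb E_o[\tau_o^2]<\infty$, and apply Lemma 4 with $\rho=\max(\tau(x),\sigma)$. The set $F_{0,U}(K)$ contains both $F_{0,U}(x)$ and $F_{0,U}(A_0)=A_U$. Since $|K|=|A_U|=\kappa$, it equals $A_U$. So $T_A(x)\le U$, and (3) gives
$$\mathbb E\,T_A(x)\le d\,(\mathbb E_x\tau_o+\kappa\,\mathbb E_\pi\tau_o).$$
The $\pi$-average of the right side is $d(1+\kappa)\mathbb E_\pi\tau_o$, which is finite by (2). This proves (ii). Then (iii) follows because $\pi>0$, and (iv) is immediate. ∎

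### 4.3 The conjecture: (iv)⇒(i)

Choose $o$ such that $T=T_A(o)$ has finite mean. By (2) and (3), it suffices to show $\mathbb E\sigma<\infty$. One particle started at $o$ joins only one of the $\kappa$ trajectories in the attractor, whereas $\sigma$ involves all of them. We therefore use particles started at several times.

**Step 1: a particle started at $o$ returns to $o$ inside the attractor in finite mean time.** Let
$$V=\min\{n\ge1:F_{0,n}(o)=o\text{ and }o\in A_n\}.$$
Let $0=R_0<R_1<\cdots$ be the times at which $F_{0,\cdot}(o)$ visits $o$. Then $V$ is at most the first of these times strictly after $T$, so
$$V\le\sum_{k\ge0}(R_{k+1}-R_k)\mathbf 1_{\{R_k\le T\}}.$$
Since $T$ is a stopping time, $\{R_k\le T\}\in\mathcal F_{R_k}$. The strong Markov property and $R_k\ge k$ give
$$\mathbb EV\le(1+\mathbb ET)\,\mathbb E_o\tau_o<\infty.$$

**Step 2: $\sigma$ is integrable on an event determined by finitely many maps.** Since $A_0\subset B_0$, we have $\mathbb P(K\subset B_0)>0$. As $K$ is finite, stationarity gives an $m\ge1$ for which the event
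$$J=\big\{K\subset\{F_{s,m}(o):0\le s\le m\}\big\}$$
has probability $p>0$. This event depends only on $f_0,\dots,f_{m-1}$.

Suppose $J$ occurs, and let $a\in A_0$. By (4), $F_{0,n}(a)\in A_n=F_{m,n}(K)$ for large $n$. So the trajectory of $a$ eventually merges with $F_{s,\cdot}(o)$ for some $s\in\{0,\dots,m\}$.

At time $t=s+V_s\ge1$, both trajectories are in $A_t$, and the second is at $o$. Distinct points of $A_t$ never merge, so $F_{0,t}(a)=o$. Thus $\tau(a)\le s+V_s$. Since $a$ was arbitrary,
$$\sigma\mathbf 1_J\le m+\sum_{s=0}^mV_s,\qquad\text{and hence}\qquad\mathbb E[\sigma\mathbf 1_J]<\infty.\tag{5}$$

**Step 3: removing the event.** The variable $Z^{(n)}=\sum_{j=0}^{n-1}\mathbf 1_J\circ\theta^{jm}$ is binomial with parameters $(n,p)$. Invariance of $A$ gives $\sigma\le t+\sigma_t$ for $t\ge0$. So $\sigma>2mn$ implies $\sigma_{jm}>mn$ for all $0\le j<n$. By stationarity,
$$\mathbb E\big[Z^{(n)}\mathbf 1_{\{\sigma>2mn\}}\big]\le n\,\mathbb P(\sigma\mathbf 1_J>mn).$$
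Splitting according to whether $Z^{(n)}<pn/2$, we obtain for $n\ge1$
$$\mathbb P(\sigma>2mn)\le e^{-pn/8}+\frac2p\,\mathbb P(\sigma\mathbf 1_J>mn).$$
By (5), the right side is summable in $n$. Hence $\mathbb E\sigma<\infty$, which completes the proof of Theorem 2. ∎
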